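\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Des}{Des}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\heading}[1]{\par\vspace{5mm}\noindent\textbf{#1}\par\nobreak\vspace{2mm}}
\newcommand{\pf}{\par\noindent\textbf{Proof:} }
\newcommand{\eop}{\hfill$\square$\par\vspace{2mm}}

\begin{document}

\title{Lifting the simple modules in characteristic $p$\\
of Iwahori--Hecke algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue
characteristic $p$. For the Iwahori--Hecke algebra of $GL_3(F)$, Ollivier [Oll1] decomposed
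the reductions modulo $p$ of the integral standard modules, listed the simple modules over
$\overline{\mathbf F}_p$, and showed that all of them lift to characteristic zero.

The list of simple modules is now known for every $G$, by work of Ollivier, Vign\'eras and Abe
([Oll2], [Vig4], [Abe]). On reduction and lifting, the closest results that we know are the
integrality criterion of Vign\'eras [Vig1], the explicit lattices of Grosse-Kl\"onne for
$GL_n(F)$ [GK], and the characters and reflection modules with supersingular reduction used by
Herzig, Kozio\l{} and Vign\'eras [HKV].

We settle both questions for the Iwahori--Hecke algebra of every $G$, split or not. Theorem~2
gives the multiplicity of each simple module in the reduction of each integral standard module.
Theorem~3, the main result, says exactly which simple modules lift: a simple module lifts if and
only if its supersingular support does, and this can be read off the affine Coxeter diagram. We
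deduce the list of groups for which Ollivier's lifting theorem remains true. It is false for
$GL_n(F)$ as soon as $n\geq4$. For $n\geq 6$, only two of the roughly $2^n/n$ families of simple
supersingular modules lift. The other direct factors of the pro-$p$ Iwahori--Hecke algebra are
not considered here.
\par}

\vspace{7mm}

Put $K=\overline{\mathbf Q}_p$, $O=\overline{\mathbf Z}_p$ and $k=\overline{\mathbf F}_p$. Let
$r_p:O\to k$ be the reduction map, $\mathfrak m$ its kernel and $\val$ the valuation. Fix a
homomorphism $t\mapsto p^t$ from $\mathbf Q$ to $K^*$ extending the integral powers, with
$\val p^t=t$. Modules are right modules. Over $K$ or $k$ they have finite dimension.

The Iwahori--Hecke algebra of $G$ is described by the following data ([Vig2], or [HKV] \S2).
There are a finitely generated abelian group $X$ and a reduced root system
$R\subset\mathrm{Hom}(X,\mathbf Z)$, with basis $\Delta$ and coroots $\alpha^\vee\in X$. The Weyl
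group $W_0$ acts by $s_\alpha(x)=x-\alpha(x)\alpha^\vee$. The group $W=X\rtimes W_0$ acts on
$X\otimes\mathbf R$, and $\bar a\in W_0$ denotes the linear part of $a\in W$.

A \emph{hyperplane} is a set $\{\beta=n\}$ with $\beta\in R^+$ and $n\in\mathbf Z$. Its
\emph{direction} is $\beta$, and a gallery crosses it \emph{positively} if $\beta$ increases. The
base alcove $C$ is given by $-1<\beta<0$ for all $\beta\in R^+$. The reflections in its walls form
a set $S$ of Coxeter generators of $W_{\aff}$, and $W=W_{\aff}\rtimes\Omega$, where the stabilizer
$\Omega\simeq X/\mathbf ZR^\vee$ of $C$ is abelian. For $s\in S$, let $\alpha_s$ be the root which
is constant on the wall of $s$ and increases from $C$ to $sC$. It is a simple root or the opposite
of a highest root. Each hyperplane $h$ has a parameter $q_h>1$, which is a power of $p$ and
depends only on the $W$-orbit of $h$. For $a\in W$, let $q_a$ be the product of the $q_h$ over the
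hyperplanes separating $C$ from $aC$.

\begin{definition}
Let $H$ be the $O$-algebra with basis $(T_a)_{a\in W}$ and relations
$$(T_s+1)(T_s-q_s)=0\quad(s\in S),\qquad T_aT_b=T_{ab}\quad\text{if }\ell(ab)=\ell(a)+\ell(b).$$
The $T_s$, $s\in S$, generate a subalgebra $H_{\aff}$. The Iwahori--Hecke algebras of $G$ over $K$
and $k$ are $H_K=H\otimes K$ and $H_k=H\otimes k$.
\end{definition}

\begin{definition}
An $H_K$-module $V$ is \emph{integral} if it has a basis spanning an $H$-stable $O$-module
$V^\circ$. The semisimplification $r(V)$ of $V^\circ\otimes k$ is the \emph{reduction} of $V$.
A simple $H_k$-module \emph{lifts} if it is isomorphic to $r(V)$ for some integral $V$, which is
then simple.
\end{definition}

Subquotients of integral modules are integral. By the Brauer--Nesbitt theorem, $r(V)$ does not
depend on $V^\circ$ and is additive in exact sequences.

\heading{Parabolic induction:}

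Let $J\subset\Delta$. The pair $(X,R_J)$, in which every hyperplane keeps its parameter, defines
objects $W_{0,J}$, $W_J=X\rtimes W_{0,J}$, $C_J\supset C$, $S_J$, $\Omega_J$ and an algebra $H_J$
with basis $(T^J_m)$. This is the algebra of the standard Levi subgroup attached to $J$. Put
$$X^J=\{x\in X:\ \gamma(x)=0\text{ for all }\gamma\in J\},\qquad
J^\perp=\{\alpha\in\Delta:\ \alpha^\vee\in X^J\}.$$
Then $X^J=X\cap\Omega_J$, and $T^J_x$ is a central unit of $H_J$ for $x\in X^J$. Fix $z\in X^J$
with $\alpha(z)>0$ for all $\alpha\in\Delta\setminus J$.

Call $m=xw\in W_J$ \emph{positive} if $\beta(x)\geq0$ for all $\beta\in R^+\setminus R_J$. The
corresponding $T^J_m$ span a subalgebra $H_J^+$, which embeds in $H$ by $T^J_m\mapsto T_m$
([Vig3] Theorem 1.4). Parabolic induction is the functor $U\mapsto U\otimes_{H_J^+}H$. We use a
model of it built from alcoves. For $J=\emptyset$ this model goes back to [Lus1].

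Let $D_J=\{a\in W: aC\subset C_J\}$. The group $\Omega_J$ acts freely on $D_J$ on the left. A set
of representatives for the orbits is the set $W_0^J$ of those $w\in W_0$ which are shortest in
$W_{0,J}w$. For an $H_J$-module $U$ put
$$\Ind_JU=U\otimes_{O[\Omega_J]}O[D_J]=\bigoplus_{w\in W_0^J}U\otimes w .$$
For $a\in D_J$, $\omega\in\Omega$ and $s\in S$, set $(u\otimes a)T_\omega=u\otimes a\omega$ and
\begin{equation}\label{action}
(u\otimes a)T_s=\begin{cases}
uT^J_{asa^{-1}}\otimes a&\text{if }\bar a\alpha_s\in R_J,\\
u\otimes as&\text{if }\bar a\alpha_s\in R^+\setminus R_J,\\
q_s\,u\otimes as+(q_s-1)\,u\otimes a&\text{if }\bar a\alpha_s\in R^-\setminus R_J.
\end{cases}
\end{equation}
In the first case the hyperplane between $aC$ and $asC$ is a wall of $C_J$, so $asa^{-1}\in S_J$.
In the other two cases $as\in D_J$. The formulas are compatible with $\Omega_J$ because $W_{0,J}$
preserves $R^+\setminus R_J$. The functor $\Ind_J$ is exact and commutes with change of scalars.

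A character $\chi:X\to K^*$ is a module over $H_\emptyset=O[X]$. The \emph{standard module} of
$\chi$ is $I(\chi)=\Ind_\emptyset\chi$. It is spanned by vectors $e_a$, $a\in W$, with
$e_{xa}=\chi(x)e_a$. The analogous $H_{J,K}$-module is written $I_J(\chi)$.

\begin{prop}
\begin{itemize}
\item[(a)] These formulas make $\Ind_JU$ an $H$-module.
\item[(b)] We have $(u\otimes1)T_w=u\otimes w$ for $w\in W_0^J$, and
$(u\otimes 1)T_m=uT^J_m\otimes1$ for $m\in W_J$ positive.
\item[(c)] $\Ind_JU\simeq U\otimes_{H_J^+}H$.
\item[(d)] $\Ind_JI_J(\chi)\simeq I(\chi)$.
\end{itemize}
\end{prop}

\pf (a) The quadratic relations and the relations involving $\Omega$ are immediate. Let
$s\neq t$ in $S$ generate a finite group, with Hecke algebra $H_{s,t}$, and let $a\in D_J$. Let
$\Phi$ be the root system with basis $\{\bar a\alpha_s,\bar a\alpha_t\}$. If $\Phi\subset R_J$,
the braid relation on $U\otimes a$ is a braid relation of $H_J$.

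Otherwise $\Phi\cap R_J=\{\beta\in\Phi:\beta(z)=0\}$ is empty or equal to $\{\pm\gamma\}$. In the
second case, choose the sign so that $\gamma$ increases when one leaves $C_J$ through the wall
whose reflection lies in $a\langle s,t\rangle a^{-1}$. The roots $\beta\in\Phi$ with $\beta(z)>0$,
together with $\gamma$ when it exists, form a positive system of $\Phi$ in which $\gamma$ is
simple. Its basis is $\{\bar b\alpha_s,\bar b\alpha_t\}$ for some $b\in a\langle s,t\rangle$, with
say $\gamma=\bar b\alpha_s$.

In the first case $bg\in D_J$ for all $g\in\langle s,t\rangle$, and
$u\otimes bg\mapsto u\otimes T_g$ turns (\ref{action}) into the action on $U\otimes_OH_{s,t}$. In
the second case $bg\in D_J$ exactly when $sg>g$. The same map then turns (\ref{action}) into the
action on $U\otimes_{O[T_s]}H_{s,t}$, where $T_s$ acts on $U$ by $T^J_{bsb^{-1}}$. So the braid
relation holds.

(b) Call a hyperplane \emph{outer} if its direction is not in $R_J$. Let $b=ma$ with $m\in W_J$
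and $a\in D_J$, and suppose that a minimal gallery from $C$ to $bC$ crosses outer hyperplanes only
positively. Then $(u\otimes1)T_b=uT^J_m\otimes a$, by induction along the gallery. Indeed, an outer
crossing replaces $a$ by $as$. Any other crossing replaces $m$ by $m(asa^{-1})$, which is longer
than $m$ in $W_J$ because no hyperplane is crossed twice. The hypothesis holds for $b\in W_0^J$ and
for positive $b\in W_J$.

(c) By (b), $u\otimes h\mapsto(u\otimes1)h$ is well defined and sends $u\otimes T_w$ to
$u\otimes w$. It suffices to show that the $U\otimes T_w$, $w\in W_0^J$, span
$U\otimes_{H_J^+}H$. We have $u\otimes T_b=u(T^J_z)^{-n}\otimes T_{nz}T_b$. The product
$T_{nz}T_b$ is a combination of elements $T_{(nz)b'}$, with $b'$ in a finite set independent of
$n$. For large $n$, each $(nz)b'$ equals $mw$ with $m$ positive and $w\in W_0^J$. A minimal
gallery from $mC$ to $mwC$ crosses only outer hyperplanes, all positively, so $T_{mw}=T_mT_w$.

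(d) By (\ref{action}), the map $e_m\otimes a\mapsto e_{ma}$ is an isomorphism. \eop

\heading{Simple modules in characteristic $p$:}

For $\Sigma\subset S$, let $\varepsilon_\Sigma$ be the $k$-character of $H_{\aff}$ sending $T_s$
to $-1$ for $s\in\Sigma$ and to $0$ otherwise. Call $\Sigma$ \emph{supersingular} if it meets each
connected component of the Coxeter diagram of $S$ in a non-empty proper subset. Let
$\Omega_\Sigma$ be its stabilizer in $\Omega$. A character $\psi:\Omega_\Sigma\to k^*$ extends
$\varepsilon_\Sigma$ to the subalgebra $H_{\aff}[\Omega_\Sigma]$. Let $\sigma(\Sigma,\psi)$ be the
$H_k$-module induced from this extension. Its restriction to $H_{\aff}$ is the direct sum of the
$\varepsilon_{\Sigma'}$ with $\Sigma'$ in the orbit $\Omega\Sigma$, each taken once. For $H_J$ we
write $\Omega_{J,\Sigma}$ and $\sigma_J(\Sigma,\psi)$.

We shall use the known classification, restricted from the pro-$p$ Iwahori--Hecke algebra to its
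direct factor $H_k$. Part (a) is due to Ollivier [Oll2] and Vign\'eras ([Vig4] Theorem 6.18).
Part (b) is due to Abe [Abe]. For its formulation with $U\otimes_{H_J^+}H$, see [AHV]
Corollary 4.30 and the classification and lattice theorems in the introduction of [HV].

\begin{theorem}
\begin{itemize}
\item[(a)] The simple supersingular $H_{J,k}$-modules are the $\sigma_J(\Sigma,\psi)$ with
$\Sigma\subset S_J$ supersingular. The isomorphism class determines, and is determined by, $\psi$
and the orbit $\Omega_J\Sigma$.
\item[(b)] For such a module $\sigma=\sigma_J(\Sigma,\psi)$, the module $\Ind_J\sigma$ is
multiplicity free of length $2^{|\Pi|}$, where $\Pi=\{\alpha\in J^\perp:\psi(\alpha^\vee)=1\}$.
Every simple $H_k$-module is a composition factor of $\Ind_J\sigma$ for a unique pair
$(J,\sigma)$, called its \emph{support}.
\end{itemize}
\end{theorem}

\heading{Bernstein elements and slopes:}

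Define $\theta_x\in H_K$ by $\theta_x=q_x^{-1/2}T_x$ for dominant $x\in X$ and
$\theta_{x+y}=\theta_x\theta_y$. These elements span a commutative algebra $A$. We recall three
facts from [Lus2] \S3, \S5 and [Vig1] 1.4, 1.5. They are stated there for a lattice $X$. If $X$
has torsion, write it as a quotient of a lattice and lift the simple coroots. This makes $H$ a
quotient of the algebra of a root datum, and the facts pass to the quotient.

\begin{itemize}
\item[(B1)] The function $q_x$ is $W_0$-invariant, and $E_x=q_x^{1/2}\theta_x$ lies in $H$.
\item[(B2)] $H_K=\bigoplus_{w\in W_0}AT_w$, and $T_w\theta_x\in\theta_{wx}T_w+\sum_{v<w}AT_v$. If
$\alpha\in\Delta$ and $\alpha(x)=0$, then $\theta_x$ commutes with $T_{s_\alpha}$.
\item[(B3)] Let $\alpha\in\Delta$, let $q_0,q_1$ be the parameters of $\{\alpha=0\}$,
$\{\alpha=1\}$, and put
$$f(Y)=(q_0^{1/2}q_1^{1/2}Y-1)(q_0^{1/2}q_1^{-1/2}Y+1),$$
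$$\iota_\alpha=(T_{s_\alpha}+1)(\theta_{2\alpha^\vee}-1)-f(\theta_{\alpha^\vee}).$$
Then $\theta_x\iota_\alpha=\iota_\alpha\theta_{s_\alpha x}$ and
$\iota_\alpha^2=f(\theta_{\alpha^\vee})f(\theta_{-\alpha^\vee})$.
\end{itemize}

For a root $\beta$, let $m_\beta>0$ be the mean of the valuations of the parameters of
$\{\beta=0\}$ and $\{\beta=1\}$. It is $W_0$-invariant. The parameter of $\{\beta=n\}$ depends only
on the parity of $n$, and is independent of $n$ if $\beta$ takes an odd value on $X$. Hence
$\val q_x=\sum_{\beta>0}m_\beta|\beta(x)|$. Let $\delta$ be the character of $X$ equal to
$q_x^{1/2}$ on dominant elements, and put
$$\rho=\val\delta=\tfrac12\sum_{\beta>0}m_\beta\beta .$$
Then $\rho(\alpha^\vee)=m_\alpha$ for $\alpha\in\Delta$. The analogues for $H_J$ are $\delta_J$ and
$\rho_J$, and $\rho-\rho_J$ is fixed by $W_{0,J}$.

Let $P$ be the convex hull of $W_0\rho$. Its faces are the sets $w^{-1}F_J$ with $J\subset\Delta$
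and $w\in W_0^J$, where $F_J$ is the convex hull of $W_{0,J}\rho$. They are pairwise distinct. The
relative interior $F_J^\circ$ consists of the convex combinations of the $v\rho$, $v\in W_{0,J}$,
with all coefficients positive.

A \emph{weight} of an $H_K$-module is a character $\theta_x\mapsto\lambda(x)$ of $A$ occurring in
it. Its \emph{slope} is the linear form $\nu=-\val\lambda$. At such a weight,
\begin{equation}\label{valE}
\text{the eigenvalue of $E_x$ has valuation }\ \max_{\nu'\in P}\nu'(x)-\nu(x).
\end{equation}
By Proposition 1(b), $I(\chi)$ is induced from the character $\chi\delta^{-1}$ of $A$. By (B2), its
weights are the $W_0$-conjugates of that character.

\begin{definition}
The character $\chi$ is \emph{$J$-ordinary} if $\rho-\val\chi\in F_J^\circ$.
\end{definition}

\begin{prop}
An integral standard module has the same composition factors as some $I(\chi)$, with $\chi$
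$J$-ordinary for some $J$. An integral simple $H_K$-module is a composition factor of such an
$I(\chi)$.
\end{prop}

\pf In both cases the module is a quotient of the module induced from one of its weights
$\lambda$. By (B1) and (\ref{valE}), the slope of $\lambda$ lies in $P$; this is the necessary
condition of [Vig1]. So some $W_0$-conjugate of $\lambda$ has its slope in some $F_J^\circ$. By
(B3), the modules induced from $\lambda$ and $s_\alpha\lambda$ are isomorphic for $\lambda$ in a
Zariski dense set. Their traces are regular functions of $\lambda$, so they have the same
composition factors for every $\lambda$. \eop

\heading{Reduction of the standard modules:}

We obtain a lattice by rescaling the vectors $e_a$. This idea is used in [Oll1] Proposition~3 for
$GL_3$ and in [GK] for $GL_n$. For $w\in W_{0,J}$, let
$$\Des_J(w)=\{s\in S_J:\ w\alpha_s\in R^-\}$$
be its affine descent set in the sense of [Cel], where $\alpha_s$ is defined with respect to $C_J$.
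This set is supersingular, because the $\alpha_s$ in each component satisfy a linear relation with
positive coefficients.

\begin{prop}
Let $\chi$ be $J$-ordinary. There are non-zero multiples $f_a$ of the $e_a$, $a\in W_J$, which
span an $H_J$-stable lattice of $I_J(\chi)$ with basis $(f_w)_{w\in W_{0,J}}$. They satisfy
$f_aT^J_\omega=f_{a\omega}$ for $\omega\in\Omega_J$. Modulo $\mathfrak m$, the algebra
$H_{J,\aff}$ acts on $f_a$ by $\varepsilon_{\Des_J(\bar a)}$.
\end{prop}

\pf Since $\rho-\rho_J$ is fixed by $W_{0,J}$, we may assume $J=\Delta$. Write
$\rho-\val\chi=\sum_wc_w\,w\rho$, with positive rational $c_w$ of sum $1$. Then
$$\val\chi=\sum_{\beta>0}t_\beta m_\beta\beta,\qquad\text{where}\quad
t_\beta=\sum_{w^{-1}\beta<0}c_w,\quad 0<t_\beta<1 .$$
For $a\in W$, follow a gallery from $C$ to $aC$. Each time it crosses a hyperplane $h$ of
direction $\beta$, count $t_\beta\val q_h$ if the crossing is positive and $-t_\beta\val q_h$ if
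not. The total $\varphi(a)$ is independent of the gallery, and
$$\varphi(xa)=\val\chi(x)+\varphi(a),\qquad\varphi(a\omega)=\varphi(a).$$
Put $f_a=p^{-\varphi(a)}e_a$. Then $f_{xa}\in O^*f_a$ and $f_aT_\omega=f_{a\omega}$. If
$\beta=\bar a\alpha_s$ is positive, (\ref{action}) gives
$$f_aT_s=q_s^{\,t_\beta}f_{as},\qquad f_{as}T_s=q_s^{\,1-t_\beta}f_a+(q_s-1)f_{as}.$$
Both off-diagonal coefficients lie in $\mathfrak m$. \eop

Thus $I(\chi)=\Ind_JI_J(\chi)$ is integral. Together with Proposition 2, the next theorem
describes the reduction of every integral standard module.

\begin{theorem}
Let $\chi$ be $J$-ordinary. Every simple constituent of $r(I(\chi))$ has a support of the form
$(J,\sigma_J(\Sigma,\psi))$ with $\psi=r_p\chi$ on $X^J$. Each simple module with such a support
has multiplicity
$$\frac{\#\{w\in W_{0,J}:\ \Des_J(w)=\Sigma\}}{[\Omega_{J,\Sigma}:X^J]_{p'}}$$
in $r(I(\chi))$, where $n_{p'}$ denotes the largest divisor of $n$ prime to $p$.
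\end{theorem}

\pf By Theorem 1(b) it suffices to compute $r(I_J(\chi))$. In the reduction of the lattice of
Proposition 3, the group $X^J$ acts by $r_p\chi$, and $\Omega_J/X^J$ permutes the lines $kf_w$
freely. Each orbit of lines spans a direct summand.

Let $d$ be the numerator above and $n=[\Omega_{J,\Sigma}:X^J]$. Exactly $d/n$ of the summands
contain $\varepsilon_\Sigma$. Each of these is induced from $H_{J,\aff}[\Omega_{J,\Sigma}]$, acting
by $\varepsilon_\Sigma$ and by the representation of $\Omega_{J,\Sigma}$ induced from the character
$r_p\chi$ of $X^J$. That representation is a twist of the regular representation of an abelian
group of order $n$. So its composition factors are the extensions $\psi$ of $r_p\chi$, each with
multiplicity $n/n_{p'}$. \eop

\noindent\textbf{Remark 1:} For $GL_3$ we recover the composition factors of [Oll1]: cases (3),
(4), (5), (9) there have $J=\emptyset$, cases (1), (2) have $|J|=1$, and cases (6), (7), (8) have
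$J=\Delta$.

\heading{Passage to the supersingular support:}

The main point is that a composition factor of an induced module cannot have a shorter reduction
than the inducing module.

\begin{lemma}
Let $\nu\in F_J^\circ$ and $\beta\in R^+\setminus R_J$. If $\beta\notin J^\perp$, then
$\nu(\beta^\vee)>m_\beta$.
\end{lemma}

\pf A positive root $\gamma$ is conjugate to a simple root in its support. Hence
$\rho(\gamma^\vee)\geq m_\gamma$, with equality only if $\gamma$ is simple. The number
$\nu(\beta^\vee)$ is a mean, with positive coefficients, of the $\rho(v\beta^\vee)$ for
$v\in W_{0,J}$, and all the roots $v\beta$ are positive. So $\nu(\beta^\vee)\geq m_\beta$, and
equality forces every $v\beta$ to be simple. Taking $v=1$ and $v=s_\gamma$ for $\gamma\in J$, we
would get $\beta\in J^\perp$. \eop

\begin{lemma}
Let $\chi$ be $J$-ordinary, let $\tau$ be a composition factor of $I_J(\chi)$, and let $V$ be a
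composition factor of $N=\Ind_J\tau$. Then the length of $r(V)$ is at least that of $r(\tau)$.
\end{lemma}

\pf \emph{The slopes of $N$.} Let $A_J\subset H_K$ be the subalgebra generated by $A$ and the
$T_{s_\alpha}$, $\alpha\in J$. By Proposition 1(b),
$$(u\otimes1)\theta_x=\delta_J(x)\delta(x)^{-1}\,u\theta^J_x\otimes1$$
for dominant $x$, and hence for all $x$. So $\tau\otimes1$ is stable under $A_J$, and its slopes
lie in $W_{0,J}(\rho-\val\chi)\subset F_J^\circ$.

By (B2), $A$ acts triangularly on $N=\bigoplus_{w\in W_0^J}(\tau\otimes1)T_w$, for the Bruhat
order. On the diagonal block of index $w$, the element $\theta_x$ acts as $\theta_{wx}$ does on
$\tau\otimes1$. The slopes of this block therefore lie in $w^{-1}F_J^\circ$, and the element
$E^w=E_{w^{-1}z}$ of $H$ acts on it by $T^J_z$.

The function $\nu\mapsto\nu(w^{-1}z)$ is maximal on $P$ exactly along $w^{-1}F_J$. By
(\ref{valE}), the eigenvalues of $E^w$ are units on the block $w$ and lie in $\mathfrak m$ on the
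other blocks. For a subquotient $M$ of $N$, let $M[w]$ be the sum of the generalized eigenspaces of
$E^w$ for unit eigenvalues. It is also the part of $M$ with slopes in $w^{-1}F_J^\circ$. We have
$M=\bigoplus_wM[w]$ and $\dim N[w]=\dim\tau$.

\emph{There is a $w$ with $\dim V[w]=\dim\tau$.} Choose $w\in W_0^J$ of minimal length with
$V[w]\neq0$. Put $J'=J\cup J^\perp$ and write $w=w_1w_2$, with $w_1\in W_{0,J'}$ and
$w_2\in W_0^{J'}$. Suppose that $w_2\ne1$, and take $\alpha\in\Delta$ with $w_2\alpha<0$. Then
$\beta=-w\alpha$ lies in $R^+\setminus R_{J'}$. By Lemma 1, every slope $\nu$ of $V[w]$ satisfies
$|\nu(\alpha^\vee)|>m_\alpha$. The valuations of the roots of the polynomial $f$ in (B3) have
absolute value at most $m_\alpha$. So $\iota_\alpha^2$ is invertible on $V[w]$, and $\iota_\alpha$
embeds $V[w]$ in $V[ws_\alpha]$. This contradicts the choice of $w$.

Hence $w\in W_{0,J'}\cap W_0^J=W_{0,J^\perp}$. For $v\leq w$ and $\alpha\in J$, formula
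(\ref{action}) gives $(u\otimes v)T_{s_\alpha}=uT^J_{s_\alpha}\otimes v$. So the block $w$ is an
$A_J$-subquotient of $N$. Up to non-zero scalars, the generators of $A_J$ act on it by all the
operators $\theta^J_x$ and $T^J_{s_\alpha}$ of $\tau$. It is therefore a simple $A_J$-module.

Since $w^{-1}z\in X^J$, the element $E^w$ is central in $A_J$. Thus $N[w]$ is an $A_J$-module,
isomorphic to the block $w$, and $V[w]$ is a non-zero subquotient of it. It follows that
$\dim V[w]=\dim\tau$.

\emph{Conclusion.} For this $w$, the element $E^w$ has no unit eigenvalue on the other composition
factors of $N$, so it is nilpotent on their reductions. Let $\sigma_1,\dots,\sigma_l$ be the
constituents of $r(\tau)$, with multiplicity. The triangular form of $E^w$ holds on
$\Ind_J\tau^\circ$ for any stable lattice $\tau^\circ$, hence on each $\Ind_J\sigma_i$. One of its
diagonal blocks is the invertible operator $T^J_z$. So each $\Ind_J\sigma_i$ has a composition
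factor on which $E^w$ is not nilpotent. These $l$ factors of $r(N)$ all belong to $r(V)$. \eop

\begin{prop}
A simple $H_k$-module $L$ with support $(J,\sigma)$ lifts if and only if the $H_{J,k}$-module
$\sigma$ lifts.
\end{prop}

\pf Suppose that $L=r(V)$. By Propositions 1(d) and 2, $V$ is a composition factor of
$\Ind_{J_1}\tau$, where $\tau$ is a composition factor of $I_{J_1}(\chi)$ for some $J_1$-ordinary
$\chi$. By Lemma 2, $r(\tau)$ is simple. By Theorem 2 for $H_{J_1}$, it is supersingular.
Uniqueness of the support gives $J_1=J$ and $r(\tau)\simeq\sigma$.

Conversely, suppose that $\sigma=r(\tau)$, and let $\Pi$ be as in Theorem 1(b). For
$\alpha\in\Pi$, the central element $T^J_{\alpha^\vee}$ acts on $\tau$ by a scalar in
$1+\mathfrak m$. These $\alpha^\vee$ are linearly independent in
$\Omega_J\simeq X/\mathbf ZR_J^\vee$, and the group $1+\mathfrak m$ is divisible. After twisting
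$\tau$ by a character $\Omega_J\to1+\mathfrak m$, we may assume that all these scalars are $1$.

We show that $N=\Ind_J\tau$ has length at least $2^{|\Pi|}$. This suffices: $r(N)$ has length
$2^{|\Pi|}$, so every composition factor of $N$ then has simple reduction, and $L$ is one of these
reductions. The submodules used below are those behind the generalized Steinberg modules of [Abe]
and [AHV], and the counting argument follows [Sol].

The group $W_{0,\Pi}$ preserves $C_J$. For $v\in W_{0,\Pi}$ and $\omega\in\Omega_J$, the commutator
$v\omega v^{-1}\omega^{-1}$ lies in $\mathbf Z\Pi^\vee$, so it acts trivially on $\tau$. Hence
$v(u\otimes a)=u\otimes va$ defines a linear action of $W_{0,\Pi}$ on $N$, commuting with $\Omega$.

For $\alpha\in\Pi$, the space $N^\alpha$ of $s_\alpha$-invariants is an $H_K$-submodule. Indeed, it
is spanned by the vectors $y=u\otimes a+u\otimes s_\alpha a$. If $\bar a\alpha_s\neq\pm\alpha$, then
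$a$ and $s_\alpha a$ fall under the same case of (\ref{action}), and
$yT_s=(1+s_\alpha)\big((u\otimes a)T_s\big)$. If $\bar a\alpha_s=\pm\alpha$, then
$s_\alpha a=xas$ with $x\in\mathbf Z\alpha^\vee$. In that case $y=u\otimes a+u\otimes as$ and
$yT_s=q_sy$.

For $Q\subset\Pi$ put $N^Q=\bigcap_{\alpha\in Q}N^\alpha$, with $N^\emptyset=N$. The operator
$\sum_{v\in W_{0,\Pi\setminus Q}}(-1)^{\ell(v)}v$ kills $N^{Q'}$ whenever $Q'\not\subset Q$. For
$u\neq0$ it does not kill the vector $\sum_{v\in W_{0,Q}}u\otimes v$ of $N^Q$, because
$W_{0,Q}\cap W_{0,\Pi\setminus Q}=1$. List the subsets $Q$ by decreasing cardinality. The partial
sums of the $N^Q$ then form a strictly increasing chain of $2^{|\Pi|}$ non-zero submodules. \eop

\heading{Supersingular modules that lift:}

Let $S_i$ be the connected components of the Coxeter diagram of $S$, so that
$H_{\aff}=\bigotimes_iH_i$. Let $\Gamma_i$ be the group of rotations of the diagram $S_i$ if it is
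a cycle, and its full automorphism group otherwise. The group $\Omega$ preserves $S_i$ and acts on
it through $\Gamma_i$. We let $\Gamma_i$ act trivially on the other components.

\begin{definition}
A subset $\Sigma_i\subset S_i$ is \emph{saturated} if no simple bond of the diagram joins it to
its complement. It is \emph{mobile} if it, or its complement, is one of the following:
\begin{itemize}
\item[(1)] one node of a diagram $\tilde A_{n-1}$, $n\geq3$;
\item[(2)] two non-adjacent nodes of $\tilde A_3$;
\item[(3)] one of the two middle nodes of $\tilde C_3$;
\item[(4)] two non-adjacent nodes of $\tilde A_4$.
\end{itemize}
\end{definition}

A mobile subset is never saturated. To each saturated or mobile $\Sigma_i$ we attach an
$H_i$-module $U_i$, free over $O$. Put $B_s=T_s-q_s$. The quadratic relation reads
$B_s^2=-(1+q_s)B_s$. For a simple bond $s,t$, the braid relation follows from
\begin{equation}\label{TL}
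B_sB_tB_s=q_sB_s,\qquad B_tB_sB_t=q_sB_t .
\end{equation}

\begin{itemize}
\item If $\Sigma_i$ is saturated, $U_i$ is the character sending $T_s$ to $-1$ for $s\in\Sigma_i$
and to $q_s$ otherwise.

\item In cases (1), (2), (3), the members $Y$ of the orbit $\Gamma_i\Sigma_i$ are pairwise
disjoint. Take a basis $(u_Y)$ indexed by them. For $s\in Y$ and $Y'\neq Y$ put
$$u_YB_s=-(1+q_s)u_Y,\qquad
u_{Y'}B_s=\begin{cases}q_s^{1/2}u_Y&\text{if $Y'$ contains a neighbour of $s$,}\\
0&\text{otherwise.}\end{cases}$$
Put $B_s=0$ for the two end nodes of $\tilde C_3$. The relations (\ref{TL}) are checked on the
line containing the image of $B_s$. For non-adjacent $s,t$ we have $B_s=B_t$ or
$B_sB_t=B_tB_s=0$. Case (1) is the usual reflection module.

\item In case (4), index the nodes by $\mathbf Z/5$. Let $q$ be their common parameter and
$\pi=q^{1/5}$. On a basis $(u_j)_{j\in\mathbf Z/5}$ put
\begin{align*}
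u_{j\pm1}B_j&=-(1+q)u_{j\pm1},& u_jB_j&=-\pi^2u_{j+1}-\pi^3u_{j-1},\\
u_{j+2}B_j&=\pi^4u_{j-1},& u_{j-2}B_j&=\pi u_{j+1}.
\end{align*}
The image of $B_0$ is spanned by $u_1$ and $u_{-1}$, on which $B_1B_0$ and $B_{-1}B_0$ act by $q$.
Both $B_0B_2$ and $B_2B_0$ send $u_0,u_1,u_2,u_3,u_4$ to
$$\pi^2u_1,\quad(1+q)^2u_1,\quad\pi^8u_1,\quad-(1+q)\pi u_1,\quad-(1+q)\pi^4u_1 .$$
The remaining relations follow by rotation.

\item For the complements of the sets (1)--(4), twist by the automorphism
$T_s\mapsto q_s-1-T_s$ of $H_i$. Modulo $\mathfrak m$ it exchanges $\varepsilon_Y$ and
$\varepsilon_{S_i\setminus Y}$.
\end{itemize}

In the mobile cases, $U_i\otimes k$ is the direct sum of the $\varepsilon_Y$ for
$Y\in\Gamma_i\Sigma_i$. If $\Gamma_i$ preserves the parameters, it acts on $U_i$ by permuting the
basis, compatibly with its action on $H_i$. The next lemma shows that no other subsets can arise.

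\begin{lemma}
Assume that $S$ is connected, with group $\Gamma$. Let $\mathcal O$ be a non-empty subset of the
$\Gamma$-orbit of a non-saturated subset of $S$. Suppose that some integral $H_{\aff,K}$-module $U$
has reduction $\bigoplus_{\Sigma\in\mathcal O}\varepsilon_\Sigma$. Then $\mathcal O$ is a full
$\Gamma$-orbit, and its members are mobile.
\end{lemma}

\pf For $Y\subsetneq S$, let $\mu(Y)$ be the number of members of $\mathcal O$ containing $Y$. The
group $\langle Y\rangle$ is finite, with longest element $w_Y$. The element
$$\Big(\sum_{w\in\langle Y\rangle}q_w\Big)^{-1}
\sum_{w\in\langle Y\rangle}(-1)^{\ell(w)}q_{w_Y}q_w^{-1}T_w$$
is an idempotent of $H_{\aff}$. It projects $U$ onto
$U^Y=\{u: uT_s=-u\text{ for all }s\in Y\}$, and it reduces to $(-1)^{\ell(w_Y)}T_{w_Y}$. Hence
$\mu(Y)=\dim U^Y$. This has two consequences.

\begin{itemize}
\item[(i)] \emph{If $Y$ and $Y'$ are conjugate in $W_{\aff}$, then $\mu(Y)=\mu(Y')$.} Indeed, we may
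write $Y'=aYa^{-1}$ with $a$ shortest in $a\langle Y\rangle$. Then $T_aT_s=T_{asa^{-1}}T_a$ for
$s\in Y$, and $T_a$ is invertible over $K$.

\item[(ii)] \emph{If $s_1,s_2,s_3$ is a subdiagram of type $A_3$, then
$\mu(\{s_1,s_2\})\leq\mu(\{s_1,s_3\})$.} Indeed, $B_{s_3}$ maps $U^{\{s_1,s_2\}}$ to
$U^{\{s_1,s_3\}}$. A vector $u$ of the kernel has $uT_{s_2}=-u$ and $uT_{s_3}=qu$, with
$q=q_{s_3}$. The braid relation gives $qu=-q^2u$, so $u=0$.
\end{itemize}

The complements of the members of $\mathcal O$ satisfy the same hypotheses, by the twist
$T_s\mapsto q_s-1-T_s$. Fix $\Sigma\in\mathcal O$. Type $\tilde A_1$ does not occur, since all its
subsets are saturated.

\vspace{1mm}
\emph{Type $\tilde A_{n-1}$, $n\geq3$.} Identify $S$ with $\mathbf Z/n$, and call \emph{runs} the
connected components of a proper subset. Two subsets which omit a common node and have the same
multiset of run lengths are conjugate in the symmetric group generated by the other nodes.

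Suppose that $\Sigma$ omits two consecutive nodes. Then (i) gives $\mu(\Sigma+1)=\mu(\Sigma)=1$, so
$\Sigma+1\in\mathcal O$. If $\Sigma$ contains two consecutive nodes, the same follows by taking
complements. In the remaining case $\Sigma$ is the set of even nodes or the set of odd nodes, and
$\mu(\{0\})=\mu(\{1\})$ forces both into $\mathcal O$. So $\mathcal O$ is a full orbit.

Now $\mu$ is invariant under rotation, so $\mu(Y)$ depends only on the run lengths of $Y$. In
particular, every subset with the same run lengths as $\Sigma$ is a rotation of $\Sigma$. The same
holds for the complement. Let $c$ be the number of runs of $\Sigma$.

Suppose that $c=1$, and put $l=|\Sigma|$. If $2\leq l\leq n-2$, then $\mu(\{1,2\})=l-1$ and
$\mu(\{1,3\})=l-2$, contrary to (ii). So we are in case (1).

Suppose that $c\geq2$. The gaps between the runs can be given any $c$ positive lengths with sum
$n-|\Sigma|$. Hence $n-|\Sigma|$ has only one partition into $c$ parts, which means that it equals
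$c$ or $c+1$. Likewise $|\Sigma|$ equals $c$ or $c+1$. They cannot both equal $c+1$: the long gap
could then be placed just before or just after the long run, giving two subsets which are not
rotations of each other. Up to rotation and complement, therefore,
$$\Sigma=\{0,2,\dots,2c-2\},\qquad n=2c\ \text{ or }\ n=2c+1 .$$
If $c\geq3$, we must have $\mu(\{0,2\})=\mu(\{0,3\})$. This reads $1=0$ for $n=2c$, and $c-1=1$ for
$n=2c+1$. Both are false. So $c=2$, and we are in case (2) or (4).

\vspace{1mm}
\emph{The other types.} Among the components of the graph formed by the simple bonds, one, say
$Z$, meets both $\Sigma$ and its complement. Its nodes are conjugate in $W_{\aff}$, so (i) gives
\begin{equation}\label{between}
0<\mu(\{s\})<|\mathcal O|\qquad\text{for all }s\in Z .
\end{equation}
Thus no node of $Z$ is fixed by $\Gamma$. This excludes $\tilde F_4$ and $\tilde G_2$, where
$\Gamma$ is trivial. It excludes $\tilde B_n$ and $\tilde E_n$, where $Z$ contains the unique branch
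node. It also excludes $\tilde C_n$ and $\tilde D_n$ for even $n$, where $Z$ would contain the
central node.

There remain $\tilde C_n$ and $\tilde D_n$ with $n$ odd. Here $\Gamma$ preserves the central edge
$\{s,t\}\subset Z$. By (\ref{between}), each member of $\mathcal O$ contains exactly one of $s$
and $t$.

If $n\geq5$, extend this edge to a subdiagram $s',s,t,t'$ of type $A_4$. Its three edges are
conjugate. Applying (i) to $\mathcal O$ and to the complements, we see that each member of
$\mathcal O$ contains exactly one end of each edge. So it meets the subdiagram in $\{s',t\}$ or
$\{s,t'\}$, and $\mu(\{s',t'\})=0$. This contradicts (i), since these three pairs are conjugate.

Finally consider $\tilde C_3$, with nodes $s_0,s_1,s_2,s_3$ in order. By (\ref{between}),
$\mathcal O$ is a full orbit and $\dim U=2$. The operators $T_{s_1}$ and $T_{s_2}$ are distinct,
invertible, and satisfy a braid relation of length $3$. So they do not commute. Suppose that
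$\Sigma$ contains exactly one of $s_0$ and $s_3$. Then $T_{s_0}$ and $T_{s_3}$ are commuting
non-scalar $2\times2$ matrices. They have the same centralizer, which is commutative and contains
both $T_{s_2}$ and $T_{s_1}$. This is a contradiction, so we are in case (3). \eop

\begin{prop}
Let $\Sigma\subset S$ be supersingular and put $\Sigma_i=\Sigma\cap S_i$. Then
$\sigma(\Sigma,\psi)$ lifts if and only if, for every $i$, either $\Sigma_i$ is saturated, or
$\Sigma_i$ is mobile and $\Gamma_i\Sigma\subset\Omega\Sigma$.
\end{prop}

\pf In the mobile cases $\Gamma_i$ is abelian, so its action on $S$ commutes with that of
$\Omega$. The condition therefore depends only on the orbit $\Omega\Sigma$.

Suppose that $\sigma(\Sigma,\psi)=r(V)$. A simple $H_{\aff,K}$-submodule of $V$ has the form
$\bigotimes_iV_i$, where each $V_i$ is an integral $H_{i,K}$-module. Its reduction
$\bigotimes_ir(V_i)$ is a sum of distinct characters $\varepsilon_{\Sigma'}$ with
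$\Sigma'\in\Omega\Sigma$, and we may assume that $\varepsilon_\Sigma$ is one of them. So
$r(V_i)=\bigoplus_{Y\in\mathcal O_i}\varepsilon_Y$, where
$\Sigma_i\in\mathcal O_i\subset\Gamma_i\Sigma_i$ and $\prod_i\mathcal O_i\subset\Omega\Sigma$. If
$\Sigma_i$ is not saturated, Lemma 3 shows that it is mobile and that
$\mathcal O_i=\Gamma_i\Sigma_i$. Hence $\Gamma_i\Sigma\subset\Omega\Sigma$.

Conversely, assume the condition. For mobile $\Sigma_i$, the group $\Gamma_i$ preserves the
parameters: in type $\tilde A$ they are all equal, and in type $\tilde C_3$ the flip is induced by
an element of $\Omega$. Let $\Omega'\supset\Omega_\Sigma$ be the subgroup of $\Omega$ fixing each
saturated $\Sigma_i$. By hypothesis, $\Omega'\Sigma$ is the orbit of $\Sigma$ under the product of
the $\Gamma_i$ with $\Sigma_i$ mobile. So $\bigotimes_iU_i$ is an $H_{\aff}[\Omega']$-module, whose
reduction restricts to $\bigoplus_{\Sigma'\in\Omega'\Sigma}\varepsilon_{\Sigma'}$ on $H_{\aff}$.

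Induce this module to $H$. The reduction of the result restricts to
$\bigoplus_{\Sigma'\in\Omega\Sigma}\varepsilon_{\Sigma'}$. It is therefore $\sigma(\Sigma,\psi')$,
where $\psi'$ gives the action of $\Omega_\Sigma$ on the line $\varepsilon_\Sigma$. Extend
$\psi/\psi'$ to a character $\Omega\to k^*$ and twist by its Teichm\"uller lift. This gives a lift
of $\sigma(\Sigma,\psi)$. \eop

\vspace{3mm}
Proposition 4, together with Proposition 5 applied to $H_J$, proves the main theorem.

\begin{theorem}
Let $G$ be any connected reductive group over $F$, and let $L$ be a simple
$H_{\overline{\mathbf F}_p}$-module with support $(J,\sigma_J(\Sigma,\psi))$. The following are
equivalent.
\begin{itemize}
\item[(a)] $L$ is the reduction of an integral simple $H_{\overline{\mathbf Q}_p}$-module.
\item[(b)] $\sigma_J(\Sigma,\psi)$ is the reduction of an integral simple
$H_{J,\overline{\mathbf Q}_p}$-module.
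\item[(c)] For each connected component $S_i$ of $S_J$, either $\Sigma\cap S_i$ is saturated, or it
is mobile and $\Gamma_i\Sigma\subset\Omega_J\Sigma$.
\end{itemize}
In particular, the answer does not depend on $\psi$, on $p$ or on the parameters.
\end{theorem}

\begin{coro}
Let $G=GL_n(F)$, and let $L$ have support $(J,\sigma_J(\Sigma,\psi))$. Write the Levi subgroup as
$\prod_iGL_{n_i}(F)$, so that $\Sigma$ is a family of subsets $\Sigma_i\subset\mathbf Z/n_i$, one
for each $n_i\geq2$. Then $L$ lifts if and only if, whenever $n_i\geq4$, the set $\Sigma_i$ or its
complement is
\begin{itemize}
\item a single node, or
\item a pair of non-adjacent nodes, with $n_i=4$ or $5$.
\end{itemize}
So all simple modules lift exactly when $n\leq3$. For $n=4$, those that do not lift are the
four-dimensional modules $\sigma(\{0,1\},\psi)$.
\end{coro}

\pf Here $\Omega_J$ maps onto $\prod_i\Gamma_i$, so the orbit condition always holds. A non-empty
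proper subset is saturated if $n_i=2$, mobile if $n_i=3$, and never saturated if $n_i\geq3$. \eop

\begin{coro}
Every simple $H_{\overline{\mathbf F}_p}$-module lifts if and only if both of the following hold.
\begin{itemize}
\item Each irreducible component of $R$ has type $A_1$, $A_2$ or $C_2$.
\item $\Omega$ maps onto the product of the groups $\Gamma_i\simeq\mathbf Z/3$ attached to the
components of type $A_2$.
\end{itemize}
\end{coro}

\pf In any other type, the diagram has a non-empty proper subset which is neither saturated nor
mobile. Take two adjacent nodes in $\tilde A_{n-1}$ for $n\geq4$, an end node and its neighbour in
$\tilde C_3$, and one end of a simple bond in the remaining types. So the first condition is
necessary.

All subsets of $\tilde A_1$ and $\tilde C_2$ are saturated. The non-empty proper subsets of
$\tilde A_2$ are mobile, and $\mathbf Z/3$ acts freely on them. Hence Theorem 3 with $J=\Delta$
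forces the second condition.

Conversely, assume both conditions and let $J\subset\Delta$. The components of type $A_2$ of $R_J$
are components of $R$, and $X$ acts on them in the same way through $\Omega_J$ as through
$\Omega$. The other groups $\Gamma_i$ for $S_J$ have order $2$. So the image of $\Omega_J$ in
$\prod_i\Gamma_i$ contains every factor of order $3$, and condition (c) holds for every
$\Sigma$. \eop

\noindent\textbf{Remark 2:} For $GL_n(F)$ with $n\geq6$, lifting fails even in the Grothendieck
group. By the proof of (i) in Lemma 3, the idempotents $T_{s_0}T_{s_2}$ and $T_{s_0}T_{s_3}$ of
$H_k$ have the same rank on every reduction. On $\sigma(\{0,2\},\psi)$ their ranks are $1$ and $0$.
So the class of this module is not a linear combination of reductions.

\vspace{8mm}
\noindent\textbf{Bibliography:}

\begin{description}
\item[{[Abe]}] Abe, N. Modulo $p$ parabolic induction of pro-$p$-Iwahori Hecke algebra.
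J. reine angew. Math. 749, 1--64, 2019. arXiv:1406.1003.

\item[{[AHV]}] Abe, N., Henniart, G., Vign\'eras, M.-F. On pro-$p$-Iwahori invariants of
$R$-representations of reductive $p$-adic groups. Represent. Theory 22, 119--159, 2018.
arXiv:1703.10384.

\item[{[Cel]}] Cellini, P. A general commutative descent algebra. J. Algebra 175, 990--1014, 1995.

\item[{[GK]}] Grosse-Kl\"onne, E. Locally unitary principal series representations of
$GL_{d+1}(F)$. M\"unster J. Math. 7, 2014. arXiv:1408.3372.

\item[{[HKV]}] Herzig, F., Kozio\l, K., Vign\'eras, M.-F. On the existence of admissible
supersingular representations of $p$-adic reductive groups. Forum Math. Sigma 8, 2020.
arXiv:1905.00053.

\item[{[HV]}] Henniart, G., Vign\'eras, M.-F. Representations of a $p$-adic group in
characteristic $p$. Proc. Sympos. Pure Math. 101, 2019. arXiv:1712.08038.

\item[{[Lus1]}] Lusztig, G. Hecke algebras and Jantzen's generic decomposition patterns.
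Adv. Math. 37, 121--164, 1980.

\item[{[Lus2]}] Lusztig, G. Affine Hecke algebras and their graded version.
J. Amer. Math. Soc. 2, 599--635, 1989.

\item[{[Oll1]}] Ollivier, R. Modules simples en caract\'eristique $p$ des alg\`ebres de Hecke
affines de type $A_2$. arXiv:math/0212290, 2002.

\item[{[Oll2]}] Ollivier, R. Compatibility between Satake and Bernstein isomorphisms in
characteristic $p$. Algebra Number Theory 8, 1071--1111, 2014.

\item[{[Sol]}] Solomon, L. A decomposition of the group algebra of a finite Coxeter group.
J. Algebra 9, 220--239, 1968.

\item[{[Vig1]}] Vign\'eras, M.-F. Alg\`ebres de Hecke affines g\'en\'eriques.
Represent. Theory 10, 1--20, 2006. arXiv:math/0301058.

\item[{[Vig2]}] Vign\'eras, M.-F. The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic
group I. Compos. Math. 152, 693--753, 2016.

\item[{[Vig3]}] Vign\'eras, M.-F. The pro-$p$ Iwahori Hecke algebra of a reductive $p$-adic
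group V (parabolic induction). Pacific J. Math. 279, 499--529, 2015.

\item[{[Vig4]}] Vign\'eras, M.-F. The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic
group III (spherical Hecke algebras and supersingular modules).
J. Inst. Math. Jussieu 16, 571--608, 2017.
\end{description}

\end{document}
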